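\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{assumption}[1]{\par\medskip\noindent\textbf{Assumption #1.}}{\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\uq}{\underline q}
\newcommand{\uQ}{\underline Q}
\newcommand{\hW}{\widehat W}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\renewcommand{\d}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
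\renewcommand{\Im}{\operatorname{Im}}

\title{Particle tracks beyond the Gaussian model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum particle whose approximate position is measured periodically is studied at a fixed value of $\hbar$ and for infinite time. For quadratic Hamiltonians and Gaussian detectors, Ballesteros, Benoist, Fraas and Fr\"ohlich showed that the record of outcomes amounts to one coherent-state measurement followed by a noisy classical motion. We extend this theorem, with more general wave packets in place of coherent states, to non-Gaussian detectors and to non-quadratic Hamiltonians, including the Coulomb Hamiltonian. The state of the particle stays localized along the track and purifies exponentially fast, uniformly in the initial state. For linear dynamics we give a necessary and sufficient condition. We also construct a smooth detector that never reveals a qubit carried by a free particle, and we find the exact rate of decay of the detector profile that rules this out.
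\end{abstract}

\section{Introduction: The question, earlier answers, and the idea of the proof}

An $\alpha$-particle emitted in a spherical wave draws a nearly straight line in a cloud chamber. In 1927 Heisenberg suggested an explanation: each observation of the particle shrinks its wave packet again, and the packet moves classically until the next observation. Darwin and Mott took up the problem soon afterwards; see \cite{FT} for the history.

Ballesteros, Benoist, Fraas and Fr\"ohlich \cite{BBFF} proved a theorem of this kind in a solvable model. Their particle evolves by the quantization of a symplectic matrix $S$, and their detector has a Gaussian profile. They assume that the block $S_{xp}$ is invertible (\textbf{AW}) and show that the record is the output of a Gaussian Markov chain of coherent states, whose first member is drawn according to Born's rule \cite[Theorem 2.2]{BBFF}. They also show that the record determines this first state \cite[Theorems 2.4, 2.5, 2.8]{BBFF}. For this they assume, in addition, that the spectrum of $S$ lies on the unit circle (\textbf{AS}) and that an auxiliary matrix $M$ has spectral radius less than one (\textbf{AM}). They ask whether \textbf{AM} is redundant, and they expect similar results for much more general models.

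Later work on more general models has been semi-classical. Benoist, Fraas and Fr\"ohlich \cite{BFF} treat general Hamiltonians and detectors in the limit $\hbar\to0$, for a fixed number of measurements. Borns-Weil and Oltman \cite{BO} reach the Ehrenfest time on the quantized torus. For continuous monitoring, convergence to a Gaussian state is known for a free particle \cite{BDK}, and there is a developed theory of Gaussian filtering and retrodiction \cite{BQD,LH}. For anharmonic motion there are numerical and heuristic studies \cite{BHJ,BBJ}. The general theory of purification is mostly finite-dimensional \cite{MK,BFPP,BAGG}, and its basic criterion, the absence of dark subspaces, is not sufficient in infinite dimensions \cite{GV}.

In this paper we show that the structure found in \cite{BBFF} does not depend on solvability. It persists at fixed $\hbar$ for any detector profile with exponentially decaying tails and for a large class of nonlinear dynamics. In the Gaussian model itself, \textbf{AW}, \textbf{AS} and \textbf{AM} can be replaced by a single condition, which is also necessary.

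\subsection{The model}
Let $\HH=L^2(\R^d)$, with position and momentum operators $X$ and $P$, and set $\hbar=1$. The detector is described by a \emph{profile}, that is, a bounded function $v\in L^2(\R^d)$ of norm one. An outcome $q\in\R^d$ acts on the state by $V_q:=v(X-q)$. Between two measurements the state evolves by a unitary operator $U$. For a record $\uq=(q_0,q_1,\dots)\in\mathfrak Q:=(\R^d)^{\mathbb N_0}$ we set
\[
W_n=W_n(\uq):=UV_{q_{n-1}}\cdots UV_{q_0}.
\]
Integrating over the first $n$ outcomes, we have that
\begin{equation}\label{bist}
\int W_n^*W_n\,\d\uq=\int W_nW_n^*\,\d\uq=\mathbf 1 .
\end{equation}
Given a density matrix $\rho$, the record $\uQ=(Q_n)_{n\ge0}$ has the law $\PP_\rho$ whose marginals are $\tr(W_n\rho W_n^*)\,\d\uq$. The state at time $n$ is $\rho_n:=W_n\rho W_n^*/\tr(W_n\rho W_n^*)$. Let $\theta$ be the shift on $\mathfrak Q$. We will often use the following \emph{restart property}: given $Q_0,\dots,Q_{n-1}$, the law of $\theta^n\uQ$ is $\PP_{\rho_n}$. A unit vector is identified with the corresponding pure state.

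\subsection{Why tracks should appear}
Here is the heuristic picture. A measurement reports the position with some error and gives the particle a random kick. If a few consecutive positions determine a classical orbit, then a few outcomes locate the particle in phase space, whatever its initial state. Up to a translation, $\rho_n$ should therefore stay in a compact set. On such a set a measurement increases the purity of a mixed state by a definite amount. Finally, $W_n^*W_n$ and $W_nW_n^*$ have the same non-zero spectrum. Purification of the final state should thus force $W_n^*W_n$ to approach a multiple of a rank-one projection. Its range is the wave packet that replaces the coherent state of \cite{BBFF}.

Several tools are borrowed. We use von Neumann's pointer model and Tataru's phase-space bound on propagators \cite{Ta}. The purity submartingale is due to Maassen and K\"ummerer \cite{MK}. The martingale $W_n^*W_n/\tr(W_n^*W_n)$ and the use of submultiplicativity to obtain a rate come from the finite-dimensional theory in \cite{BFPP}; see also \cite{BAGG}. Our counterexample is built from the code of Gottesman, Kitaev and Preskill \cite{GKP}, in the spirit of \cite{Me}.

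\medskip\noindent\textbf{Organization of the paper.}
The assumptions and results are stated in Sect.~\ref{s:results}. Localization is proven in Sect.~\ref{s:loc}, purification in Sect.~\ref{s:pur}, and the main theorem in Sect.~\ref{s:main}. Linear dynamics is the subject of Sect.~\ref{s:lin}, and the counterexample is constructed in Sect.~\ref{s:dark}. In Sect.~\ref{s:ex} we verify the assumptions in examples. An appendix recalls the proof of the propagator bound.

\section{Assumptions, and summary of main results}\label{s:results}

Points of the phase space $\Gamma=\R^{2d}$ are written $z=(x,p)$, with $[z]:=x$ and $\langle z\rangle:=(1+|z|^2)^{1/2}$. Let $Y=(X,P)$ and $T_z=e^{i(p\cdot X-x\cdot P)}$. Let $g_z=T_zg$, where $g(x)=\pi^{-d/4}e^{-x^2/2}$, and let $\d\lambda=\d z/(2\pi)^d$. Then $\int\proj{g_z}\,\d\lambda(z)=\mathbf1$. The Husimi function of a positive operator $A$ is $\omega_A(z):=\langle g_z,Ag_z\rangle$. The trace norm and the Hilbert--Schmidt norm of an operator are denoted by $\|\cdot\|_1$ and $\|\cdot\|_2$.

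Our first assumption says that $U$ has a classical counterpart.

\begin{assumption}{AU}
There is a bi-Lipschitz bijection $\Phi$ of $\Gamma$ such that, for every $N$,
\begin{equation}\label{AU}
|\langle g_{z'},Ug_z\rangle|\le C_N\langle z'-\Phi(z)\rangle^{-N}.
\end{equation}
\end{assumption}

The second one says that classical orbits can be roughly recovered from positions.

\begin{assumption}{AO}
There are $m\in\mathbb N$ and $\kappa<\infty$ with the following property. If $(z_k)$ and $(z_k')$ both solve $z_{k+1}=\Phi(z_k-(0,f_k))$, with the same arbitrary kicks $f_k\in\R^d$, then
\begin{equation}\label{AO}
|z_0-z_0'|\le\kappa\Big(1+\big|([z_k]-[z_k'])_{0\le k<m}\big|\Big).
\end{equation}
\end{assumption}

The third one ensures that the law of one outcome determines the position distribution.

\begin{assumption}{AV}
The Fourier transform of $|v|^2$ does not vanish on any non-empty open set.
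\end{assumption}

By analyticity, \textbf{AV} holds if $\int e^{c|x|}|v|^2<\infty$ for some $c>0$. In particular it holds for all compactly supported profiles, smooth or not. Assumptions \textbf{AU} and \textbf{AO} hold for $U=e^{-i\tau(P^2/2+\V(X))}$ if the derivatives of $\V$ of order $\ge2$ are bounded and $\tau^2\sup\|\nabla^2\V\|<\pi^2$. If $\nabla\V$ is bounded too, they hold for every $\tau>0$; see Sect.~\ref{s:ex}.

Let $O_l(z):=([z],[\Phi(z)],\dots,[\Phi^{l-1}(z)])$. By \textbf{AO}, the map $O_m$ is proper. For $\uq\in(\R^d)^m$, let $G(\uq)$ be the lexicographically first minimizer of $|\uq-O_m(\cdot)|$. By \eqref{AO} and the triangle inequality,
\begin{equation}\label{fit}
|G(\uq)-z|\le\kappa\big(1+2|\uq-O_m(z)|\big)\qquad\text{for all }z\in\Gamma .
\end{equation}
The \emph{track} is the sequence of least-squares fits $Z_n:=G(Q_n,\dots,Q_{n+m-1})\in\Gamma$.

A \emph{gauge} is a non-decreasing function $a:[0,\infty)\to[1,\infty)$ with $a(2r+1)\le Da(r)$ for some constant $D$. We measure the spread of a state around a point $z$ by
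\[
\D_a(\rho,z):=\int a(|z'-z|)\,\omega_\rho(z')\,\d\lambda(z').
\]
For $a(r)=1+r^2$, this equals $1+d+\tr(\rho\,|Y-z|^2)$.

\subsection{The main result}

\begin{theorem}\label{t:main}
Suppose that \textbf{AU}, \textbf{AO} and \textbf{AV} hold. There are a shift-invariant $\sigma$-finite measure $\mu$ on $\mathfrak Q$ and a measurable map $\phi$ from $\mathfrak Q$ to the pure states of $\HH$ with the following properties. Here $\phi_n:=\phi\circ\theta^n$.
\begin{enumerate}
\item[(i)] For every density matrix $\rho$,
\begin{equation}\label{master}
\d\PP_\rho(\uq)=\langle\phi(\uq),\rho\,\phi(\uq)\rangle\,\d\mu(\uq).
\end{equation}
\item[(ii)] For $\mu$-almost every record, $W_n^*W_n/\tr(W_n^*W_n)\to\proj{\phi}$ in trace norm, exponentially fast, and $\phi_n$ is proportional to $V_{q_n}^*U^*\phi_{n+1}$.
\item[(iii)] The image $\nu$ of $\mu$ under $\phi$ satisfies $\int\proj\psi\,\d\nu(\psi)=\mathbf1$. Under $\PP_\rho$, the packet $\phi_0$ has the law $\langle\psi,\rho\psi\rangle\,\d\nu(\psi)$. Given $\phi_0,\dots,\phi_n$ and $Q_0,\dots,Q_{n-1}$, the pair $(Q_n,\phi_{n+1})$ has the law $\Pi(\phi_n,\cdot)$, for a Markov kernel $\Pi$ that depends neither on $n$ nor on $\rho$.
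\item[(iv)] If $v$ is a Schwartz function, then $\sup_{\rho,n}\E_\rho\,\D_a(\phi_n,Z_n)<\infty$ for every gauge $a$.
\end{enumerate}
\end{theorem}

Thus the infinite sequence of measurements is equivalent to a single measurement at time zero, whose outcome is a normalizable wave packet, followed by a classical Markov chain. Part (iii) is the general form of \cite[Theorem 2.2]{BBFF}. By (i), $\phi$ is the maximum-likelihood estimator of the initial state, as in \cite[Theorem 2.4]{BBFF}. By (ii) and Scheff\'e's lemma, for every faithful state $\sigma$ and every $\rho$,
\[
\frac{\tr(\rho W_n^*W_n)}{\tr(\sigma W_n^*W_n)}\longrightarrow\frac{\langle\phi,\rho\phi\rangle}{\langle\phi,\sigma\phi\rangle}\qquad\text{in }L^1(\PP_\sigma).
\]
This is the convergence of POVM's in total variation of \cite[Theorem 2.8]{BBFF}.

\subsection{Tracks and purification}
The next theorem says that the track obeys the classical equation of motion, and that the particle stays near it, with errors that do not grow in time.

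\begin{theorem}\label{t:track}
Suppose that \textbf{AU} and \textbf{AO} hold, and let $a$ be a gauge. There is a constant $C$ such that, for all $v$, $\rho$ and $n\ge0$,
\begin{equation}\label{track}
\E_\rho\Big[a\big(|Q_n-[Z_n]|\big)+a\big(|Z_{n+1}-\Phi(Z_n)|\big)+\D_a\big(\rho_{n+m},\Phi^m(Z_n)\big)\Big]\le C\,\D_a(v,0).
\end{equation}
The constant depends only on $a,d,m,\kappa$, the constants $C_N$, and the Lipschitz constants of $\Phi^{\pm1}$. For every $v$ there is an unbounded gauge for which the right side is finite.
\end{theorem}

\begin{theorem}\label{t:pur}
Suppose that \textbf{AU}, \textbf{AO} and \textbf{AV} hold. There are $C,\gamma>0$ such that
\[
\E_\rho\sqrt{1-\tr\rho_n^2}\le Ce^{-\gamma n}\qquad\text{for all $\rho$ and all }n .
\]
\end{theorem}

A version of \eqref{track} with $\hbar$ restored is given in Corollary~\ref{c:semi}. The Coulomb potential is treated in Proposition~\ref{p:coulomb}.

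\subsection{Linear dynamics: the exact condition}
Let $S$ be a real symplectic matrix, and let $U_S$ be a unitary operator with $U_S^*YU_S=SY$. Then \textbf{AU} holds with $\Phi=S$, because $U_Sg_z=T_{Sz}U_Sg$ and $U_Sg$ is a Schwartz function. Following Kalman, we call $S$ \emph{observable} if $[S^kz]=0$ for all $k\ge0$ implies $z=0$. By linearity and the Cayley--Hamilton theorem, this is equivalent to \textbf{AO}. It is implied by \textbf{AW}. A subspace of $\HH$ is \emph{dark} if all its unit vectors $\psi$ give the same law $\PP_\psi$.

\begin{theorem}\label{t:lin}
Let $U=U_S$, and let $v$ be any profile.
\begin{enumerate}
\item[(a)] A representation \eqref{master}, with a $\sigma$-finite measure $\mu$ and unit vectors $\phi(\uq)\in\HH$, exists if and only if $S$ is observable and there is no two-dimensional dark subspace. In this case all conclusions of Theorems~\ref{t:main} and~\ref{t:pur} hold.
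\item[(b)] If $S$ is observable, the sequence of errors $(Q_n-[Z_n],\,Z_{n+1}-SZ_n)_{n\ge0}$ is stationary and $m$-dependent, and its law does not depend on $\rho$.
\end{enumerate}
\end{theorem}

For Gaussian profiles everything is explicit. Given a complex symmetric matrix $W$ with $\Im W>0$, let $\ket{W,\zeta}$ be the normalization of $T_\zeta\, e^{ix\cdot Wx/2}$.

\begin{theorem}\label{t:gauss}
Let $U=U_S$ with $S$ observable, and let $v(x)\propto e^{-x\cdot\Sigma^{-1}x/4}$ with $\Sigma>0$. The equation
\begin{equation}\label{ricc}
WS_{xx}-S_{px}=(S_{pp}-WS_{xp})\big(W-\tfrac i2\Sigma^{-1}\big)
\end{equation}
has exactly one symmetric solution $\hW$ with $\Im\hW>0$. Set
\[
R=\begin{pmatrix}\mathbf1\\ \Re\hW\end{pmatrix}(2\Im\hW)^{-1}\Sigma^{-1},\qquad M=\big(\mathbf1-(R\ \ 0)\big)S^{-1}.
\]
Then $M$ is invertible and has spectral radius less than one. The packets of Theorem~\ref{t:main} are $\phi_n=\ket{\hW,\zeta_n}$, where $\zeta_0$ has the law $\langle\hW,\zeta|\rho\ket{\hW,\zeta}\,\d\lambda(\zeta)$ and
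\begin{equation}\label{AR}
Q_n=[\zeta_n]+\eta_n,\qquad\zeta_{n+1}=S(\zeta_n-K\eta_n),\qquad K:=S^{-1}M^{-1}R .
\end{equation}
The $\eta_n$ are i.i.d.\ centered Gaussian vectors with covariance $\Sigma-(2\Im\hW)^{-1}>0$, independent of $\zeta_0$. Almost surely,
\begin{equation}\label{est}
\zeta_0=\lim_{n\to\infty}\Big(M^nZ_n+\sum_{j<n}M^jR\,Q_j\Big).
\end{equation}
\end{theorem}

Equations \eqref{ricc} and \eqref{AR} are those of \cite{BBFF}. The new points are that \textbf{AM} is automatic, that \textbf{AW} can be weakened to observability, and that \textbf{AS} is not needed once the term $M^nZ_n$ is included. Under \textbf{AS}, $Z_n$ grows at most polynomially, and \eqref{est} reduces to the series of \cite[Theorem 2.4]{BBFF}.

\subsection{A detector that never sees a qubit}
One might hope to drop \textbf{AV} altogether. This is impossible, even for a free particle.

\begin{theorem}\label{t:dark}
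Let $d=1$ and $U=e^{-iP^2/2}$. Let $\vartheta:[0,\infty)\to[0,\infty)$ be continuous and non-decreasing. Consider the profiles with $\int e^{\vartheta(|x|)}|v(x)|^2\,\d x<\infty$.
\begin{enumerate}
\item[(a)] If $\int_1^\infty\vartheta(t)t^{-2}\,\d t=\infty$, then Theorems~\ref{t:main} and~\ref{t:pur} apply to all these profiles.
\item[(b)] If $\int_1^\infty\vartheta(t)t^{-2}\,\d t<\infty$ and $N\ge2$, then one of them, an even and non-negative Schwartz function, admits an $N$-dimensional dark subspace. For $\rho$ supported in this subspace, $\tr\rho_n^2=\tr\rho^2$ almost surely for all $n$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark.} For nonlinear dynamics our conditions are only sufficient, and potentials growing faster than quadratically are not covered. Also, \eqref{track} does not say that the track follows one classical orbit forever. Already in \eqref{AR} the errors accumulate.

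\section{Comparison with a kicked classical particle}\label{s:loc}

We first collect some facts about gauges. The map $r\mapsto2r+1$ doubles $1+r$. Hence
\begin{equation}\label{gauge}
a(r+r')\le D(1+r')^{\log_2D}a(r),\qquad a\big(C(1+r_1+\dots+r_l)\big)\le C'\sum_ka(r_k).
\end{equation}
Moreover, for any tight family of probability measures on $[0,\infty)$ there is an unbounded gauge whose expectation is uniformly bounded. Indeed, choose $R_{j+1}\ge2R_j+1$ such that all the measures give mass at most $2^{-j}$ to $[R_j,\infty)$, and take $a=1+\sum_j1_{[R_j,\infty)}$. This proves the last claim of Theorem~\ref{t:track}.

A measurable function $b>0$ on a Euclidean space is \emph{moderate} if $b(u+u')\le C\langle u'\rangle^Nb(u)$ for some $C$ and $N$. Composition with a Lipschitz map preserves this property.

\begin{lemma}\label{l:schur}
Suppose that $U$ satisfies \textbf{AU}, in any dimension, and that $b$ is moderate. Then
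\[
\int b\,\omega_{U\rho U^*}\,\d\lambda\le C\int(b\circ\Phi)\,\omega_\rho\,\d\lambda
\]
for all positive trace-class operators $\rho$.
\end{lemma}
\begin{proof}
It suffices to consider $\rho=\proj\psi$. Let $k(z',z)=|\langle g_{z'},Ug_z\rangle|$. Expanding $\psi$ in the vectors $g_z$ and using the Cauchy--Schwarz inequality, we get
\[
|\langle g_{z'},U\psi\rangle|^2\le\int k(z',z)\,\d\lambda(z)\,\int k(z',z)\,\omega_\psi(z)\,\d\lambda(z).
\]
The first factor is bounded, because $\Phi$ is bi-Lipschitz. By \eqref{AU} and moderateness, $\int b(z')k(z',z)\,\d\lambda(z')\le Cb(\Phi(z))$.
\end{proof}

Fix $l\ge1$. Given $z\in\Gamma$ and $\underline w=(w_0,\dots,w_{l-1})$, with $w_k=(y_k,f_k)\in\Gamma$, define a classical orbit and a classical record by
\[
z_0=z,\qquad z_{k+1}=\Phi\big(z_k-(0,f_k)\big),\qquad\mathsf q(z,\underline w)=([z_k]+y_k)_{k<l}.
\]
Since $\Phi$ is Lipschitz,
\begin{equation}\label{lip}
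\big|(z_l,\mathsf q)-(\Phi^l(z),O_l(z))\big|\le C\sum_k|w_k| .
\end{equation}
Let $\mathsf m$ be the probability measure $\prod_k\omega_v(-w_k)\,\d\lambda(w_k)$.

\begin{proposition}\label{p:dom}
Suppose that \textbf{AU} holds and that $b$ is moderate on $\Gamma\times(\R^d)^l$. For all positive trace-class operators $\rho$,
\[
\iint b(z',\uq)\,\omega_{W_l\rho W_l^*}(z')\,\d\lambda(z')\,\d\uq\le C\iint b(z_l,\mathsf q)\,\omega_\rho(z)\,\d\lambda(z)\,\d\mathsf m(\underline w).
\]
The constant is independent of $v$ and $\rho$, and it depends on $b$ only through its moderateness constants.
\end{proposition}
\begin{proof}
Again let $\rho=\proj\psi$. Introduce $l$ pointers, with coordinates $y_k\in\R^d$, each in the state $\check v(y)=v(-y)$. Let $\mathsf C_k$ be the unitary operator on $L^2(\R^{d(1+l)})$ that substitutes $y_k-x$ for $y_k$. Then
\[
\Psi:=(U\otimes\mathbf1)\,\mathsf C_{l-1}\cdots(U\otimes\mathbf1)\,\mathsf C_0\,(\psi\otimes\check v^{\otimes l})\qquad\text{satisfies}\qquad\Psi(\cdot,\uq)=W_l(\uq)\psi .
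\]
The operator $U\otimes\mathbf1$ satisfies \textbf{AU} with the map $\Phi\times\mathrm{id}$. The operator $\mathsf C_k$ quantizes the linear symplectic map $y_k\mapsto y_k+x$, $p\mapsto p-f_k$, so it satisfies \textbf{AU} with this map. Regard $b$ as a function on the total phase space that does not depend on the pointer momenta $f_k$. Applying Lemma~\ref{l:schur} $2l$ times, we bound $\int b\,\omega_\Psi\,\d\lambda$ by the right side of the claim.

On the other hand, Plancherel's theorem gives
\[
\int\omega_\Psi(z',\underline y,\underline f)\,\frac{\d\underline f}{(2\pi)^{dl}}=\int g^{\otimes l}(\underline y-\uq)^2\,|\langle g_{z'},W_l(\uq)\psi\rangle|^2\,\d\uq .
\]
By moderateness, $\int b(z',\underline y)\,g^{\otimes l}(\underline y-\uq)^2\,\d\underline y\ge c\,b(z',\uq)$ for some $c>0$. Hence $\int b\,\omega_\Psi\,\d\lambda$ is at least $c$ times the left side of the claim.
\end{proof}

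\begin{proof}[Proof of Theorem~\ref{t:track}]
By the restart property we may take $n=0$. Let $\delta_l(z',\uq)$ be the distance from $(z',\uq)$ to the set $\{(\Phi^l(z),O_l(z)):z\in\Gamma\}$. By \eqref{gauge}, the function $a(\delta_l)$ is moderate. Proposition~\ref{p:dom}, \eqref{lip} and \eqref{gauge} give
\begin{equation}\label{dist}
\E_\rho\int a\big(\delta_l(z',\uQ)\big)\,\omega_{\rho_l}(z')\,\d\lambda(z')\le C\,\D_a(v,0).
\end{equation}
Apply \eqref{fit} to a point $z$ that realizes the distance. For $l=m$ this yields
\[
|Q_0-[Z_0]|+|z'-\Phi^m(Z_0)|\le C(1+\delta_m).
\]
For $l=m+1$, apply \eqref{fit} to $z$ and to $\Phi(z)$. This yields $|Z_1-\Phi(Z_0)|\le C(1+\delta_{m+1})$. The theorem now follows from \eqref{dist} and \eqref{gauge}.
\end{proof}

\begin{lemma}\label{l:HS}
Under \textbf{AU} and \textbf{AO}, the operator $W_m(\uq)$ is Hilbert--Schmidt for almost every $\uq$.
\end{lemma}
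\begin{proof}
Use Proposition~\ref{p:dom} with $l=m$, with $b=\langle\uq\rangle^{-2d-1}$, and with finite-rank projections $\rho$ increasing to $\mathbf1$. Since $\omega_\rho\le1$,
\[
\int\langle\uq\rangle^{-2d-1}\|W_m(\uq)\|_2^2\,\d\uq\le C\sup_{\underline w}\int\langle\mathsf q(z,\underline w)\rangle^{-2d-1}\,\d\lambda(z).
\]
By \textbf{AO}, the set $\{z:|\mathsf q(z,\underline w)|\le r\}$ has diameter at most $\kappa(1+2r)$. Its volume is therefore at most $C(1+r)^{2d}$, and the right side is finite.
\end{proof}

\section{Purification, and proof of Theorem \ref{t:pur}}\label{s:pur}

\begin{lemma}\label{l:compact}
If $a$ is an unbounded gauge, then the set $\mathcal K_t$ of density matrices with $\D_a(\rho,0)\le t$ is compact in trace norm.
\end{lemma}
\begin{proof}
The operator $A_r=\int_{|z|\le r}\proj{g_z}\,\d\lambda$ is compact and lies between $0$ and $\mathbf1$. On $\mathcal K_t$ we have $\tr(\rho A_r)\ge1-t/a(r)$. Any sequence in $\mathcal K_t$ has a subsequence that converges weak-$*$ in the dual of the compact operators. The limit obeys the same inequalities, so it has trace one. For positive operators, weak convergence together with convergence of the traces implies convergence in trace norm. By Fatou's lemma, the limit belongs to $\mathcal K_t$.
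\end{proof}

We quantify the information gained in $k$ measurements by
\[
\Delta_k(\rho):=\int\big\|\rho^{1/2}W_k^*W_k\rho^{1/2}-\tr(\rho W_k^*W_k)\,\rho\big\|_2\,\d\uq .
\]
By Fatou's lemma, $\Delta_k$ is lower semicontinuous in trace norm. By \eqref{bist} and the triangle inequality, $\Delta_k\le\Delta_{k+1}$. Since $W_1^*W_1=|v|^2(X-q)$, the function $\Delta_1$ is invariant under $\rho\mapsto T_z\rho T_z^*$.

\begin{lemma}\label{l:gain}
We have that $\E_\rho\tr\rho_k^2\ge\tr\rho^2+\Delta_k(\rho)^2$. If $\rho$ is not pure, then:
\begin{enumerate}
\item[(a)] under \textbf{AV}, $\Delta_1(\rho)>0$;
\item[(b)] if there is no two-dimensional dark subspace, $\Delta_k(\rho)>0$ for some $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The random operator $\sigma=\rho^{1/2}W_k^*W_k\rho^{1/2}/\tr(\rho W_k^*W_k)$ has the same non-zero eigenvalues as $\rho_k$, and $\E_\rho\sigma=\rho$. Hence
\[
\E_\rho\tr\rho_k^2-\tr\rho^2=\E_\rho\|\sigma-\rho\|_2^2\ge\big(\E_\rho\|\sigma-\rho\|_2\big)^2=\Delta_k(\rho)^2 .
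\]
Let $\psi_1,\psi_2$ be orthonormal eigenvectors of $\rho$ with positive eigenvalues. If $\Delta_k(\rho)=0$, then $\langle\psi_i,W_k^*W_k\psi_j\rangle=\tr(\rho W_k^*W_k)\,\delta_{ij}$ almost everywhere. If this holds for all $k$, the span of $\psi_1$ and $\psi_2$ is dark. This proves (b).

For $k=1$, the same identity says that the integrable functions $\overline{\psi_1}\psi_2$ and $|\psi_1|^2-|\psi_2|^2$ are annihilated by convolution with $|v(-\cdot)|^2$. Under \textbf{AV} their Fourier transforms vanish on a dense set, so both functions are zero. This forces $\psi_1=\psi_2=0$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pur}]
\emph{Step 1: uniform convergence.} Let $u_n=\E_\rho(1-\tr\rho_n^2)$. By Lemma~\ref{l:gain}, this sequence is non-increasing. Fix $\epsilon>0$ and an unbounded gauge $a$ with $\D_a(v,0)<\infty$. By \eqref{track} and Markov's inequality there is a $t$ with the following property. For all $\rho$ and $n\ge m$, with probability at least $1-\epsilon/4$, the state $\rho_n$ is a phase-space translate of an element of $\mathcal K_t$.

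The set $\mathcal K=\{\sigma\in\mathcal K_t:1-\tr\sigma^2\ge\epsilon/2\}$ is compact and contains no pure state. By lower semicontinuity and Lemma~\ref{l:gain}(a), there is a $\delta>0$ such that $\Delta_1\ge\delta$ on $\mathcal K$, and hence on all its translates.

Suppose that $n\ge m$ and $u_n\ge\epsilon$. Then $1-\tr\rho_n^2\ge\epsilon/2$ with probability at least $\epsilon/2$. So $\rho_n$ lies in a translate of $\mathcal K$ with probability at least $\epsilon/4$. Lemma~\ref{l:gain} gives $u_n-u_{n+1}\ge\epsilon\delta^2/4$. Since $0\le u_n\le1$, we conclude that $u_n<\epsilon$ for all $n>m+4/(\epsilon\delta^2)$, whatever $\rho$ is.

\emph{Step 2: the rate.} For positive trace-class operators $A,B$, let
\[
\beta(A,B)=\tr A\,\tr B-\tr AB\ge0,\qquad\I(A)=\beta(A,A)^{1/2}.
\]
The function $\I$ is homogeneous of degree one. By Step 1,
\[
s_n:=\sup_\rho\E_\rho\,\I(\rho_n)=\sup_\rho\int\I(W_n\rho W_n^*)\,\d\uq\longrightarrow0 .
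\]
Let $1-\epsilon$ be the largest eigenvalue of $\rho$, and write $\rho=(1-\epsilon)\proj\psi+\epsilon\sigma$ with a density matrix $\sigma$. Then $\epsilon\le\I(\rho)^2$. Set $A=W_n\proj\psi W_n^*$ and $B=W_n\sigma W_n^*$. Since $\beta(A,A)=0$,
\[
\I(W_n\rho W_n^*)^2=2\epsilon(1-\epsilon)\beta(A,B)+\epsilon^2\beta(B,B)\le\epsilon\,\I(A+B)^2 .
\]
We take square roots and integrate. Since $(\proj\psi+\sigma)/2$ is a density matrix, this gives $\E_\rho\,\I(\rho_n)\le2s_n\I(\rho)$. The restart property now yields $s_{k+n}\le2s_ns_k$. Choosing $n$ with $s_n\le1/4$, we obtain exponential decay.
\end{proof}

\section{The law of the record, and proof of Theorem \ref{t:main}}\label{s:main}

The proofs of (i)--(iii) use only the conclusion of Theorem~\ref{t:pur} and the fact that, for some $l$, the operator $W_l$ is Hilbert--Schmidt almost everywhere. By Lemma~\ref{l:HS} we may take $l=m$.

\medskip\noindent\emph{Construction of $\mu$ and $\phi$, and proof of (i).}
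Let $(e_j)$ be an orthonormal basis of $\HH$, and set $\mu:=\sum_j\PP_{e_j}$. Let $\mathcal F_n$ be the $\sigma$-algebra generated by $q_0,\dots,q_{n-1}$. On $\mathcal F_n$ we have $\d\mu=\|W_n\|_2^2\,\d\uq$. Hence $\mu$ is $\sigma$-finite on $\mathcal F_l$. For $n\ge l$, the density matrix
\[
E_n:=W_n^*W_n/\|W_n\|_2^2
\]
is defined $\mu$-almost everywhere, and $\d\PP_\rho=\tr(\rho E_n)\,\d\mu$ on $\mathcal F_n$.

Fix $F\in\mathcal F_l$ with $\mu(F)<\infty$. By \eqref{bist}, $(E_n)_{n\ge l}$ is a martingale on $(F,\mu)$. It is bounded in the Hilbert space of Hilbert--Schmidt operators. It therefore converges almost everywhere and in $L^2$ to a limit $E_\infty$, with $E_\infty\ge0$ and $\tr E_\infty\le1$. Exhausting $\mathfrak Q$ by such sets $F$, we find that $\d\PP_\rho=\tr(\rho E_\infty)\,\d\mu$.

The operator $E_n$ has the same non-zero eigenvalues as $W_nW_n^*/\|W_n\|_2^2$. Under $\mu$, conditionally on $\mathcal F_l$, the latter is distributed as the state after $n-l$ steps of the process started from $W_lW_l^*/\|W_l\|_2^2$. Theorem~\ref{t:pur} is uniform in the initial state, so
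\begin{equation}\label{rate}
\int_F(1-\tr E_n^2)\,\d\mu\le Ce^{-\gamma(n-l)}\mu(F).
\end{equation}
Thus $\tr E_\infty^2=1$ almost everywhere. It follows that $E_\infty=\proj\phi$ for a unit vector $\phi$. This proves (i).

\medskip\noindent\emph{Proof of (ii).}
By the martingale property, $\int_F\langle\phi,E_n\phi\rangle\,\d\mu=\int_F\tr E_n^2\,\d\mu$. We combine this with \eqref{rate} and the standard inequality $\|E_n-\proj\phi\|_1^2\le4(1-\langle\phi,E_n\phi\rangle)$. It follows that $\sum_ne^{\gamma n/2}\|E_n-\proj\phi\|_1^2$ is integrable on $F$, hence finite almost everywhere.

Next, write $\uq=(\uq_{<n},\uq')$ with $\uq'=\theta^n\uq$. The restart property and (i) give
\begin{equation}\label{split}
\d\PP_\rho(\uq)=\big\langle W_n^*\phi(\uq'),\rho\,W_n^*\phi(\uq')\big\rangle\,\d\uq_{<n}\,\d\mu(\uq').
\end{equation}
Summing over $\rho=\proj{e_j}$, we get $\d\mu(\uq)=\|W_n^*\phi(\uq')\|^2\,\d\uq_{<n}\,\d\mu(\uq')$. By \eqref{bist}, this shows that $\mu$ is shift-invariant. It also shows that $W_n^*\phi_n\ne0$ holds $\mu$-almost everywhere. Comparing \eqref{split} with \eqref{master} for a countable dense set of states $\rho$, we see that $\phi_0$ is proportional to $W_n^*\phi_n$. The case $n=1$ and shift invariance give the rest of (ii).

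\medskip\noindent\emph{Proof of (iii).}
The resolution of the identity and the law of $\phi_0$ follow from \eqref{master}. Let $\sigma$ be a faithful state, and let $\mathbb Q_\psi$ be the conditional law of $\PP_\sigma$ given $\phi=\psi$. The density $\d\PP_\sigma/\d\mu$ is a strictly positive function of $\phi$. Hence $\nu$ is $\sigma$-finite and $\mu=\int\mathbb Q_\psi\,\d\nu(\psi)$.

Insert this into \eqref{split}. The weight in \eqref{split} depends on $\uq'$ only through $\phi(\uq')$. So, under every $\PP_\rho$, the conditional law of $\theta^n\uQ$ given $(Q_0,\dots,Q_{n-1},\phi_n)$ is $\mathbb Q_{\phi_n}$. By (ii), these data determine $\phi_0,\dots,\phi_{n-1}$. Thus (iii) holds, with $\Pi(\psi,\cdot)$ the law of $(Q_0,\phi_1)$ under $\mathbb Q_\psi$.

\medskip\noindent\emph{Proof of (iv).}
Write $\D_s$ for the spread with the gauge $(1+r^2)^{s/2}$. By \eqref{gauge} it suffices to consider these gauges. By the restart property and linearity, we may take $n=0$ and $\rho=\proj\psi$.

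Apply Proposition~\ref{p:dom} to the state $g_z$, with $b=\langle\uq-O_m(z)\rangle^k$. The function $\omega_v$ decays rapidly, and $\omega_{g_z}$ is a Gaussian centered at $z$. So \eqref{lip} and \eqref{fit} give
\begin{equation}\label{cohloc}
\sup_z\E_{g_z}\langle z-Z_0\rangle^k<\infty\qquad\text{for every }k .
\end{equation}
Let $N=2d+1$. By the Cauchy--Schwarz inequality,
\[
|\langle\psi,\phi\rangle|^2\le\D_N(\phi,Z_0)\int\langle z'-Z_0\rangle^{-N}\omega_\psi(z')\,\d\lambda(z').
\]
By H\"older's inequality, $\D_N\D_s\le\D_{N+s}$. By \eqref{master}, $\omega_\phi(z)\,\d\mu=\d\PP_{g_z}$. Therefore
\[
\E_\psi\D_s(\phi,Z_0)\le\iint\omega_\psi(z')\,\E_{g_z}\big[\langle z'-Z_0\rangle^{-N}\langle z-Z_0\rangle^{N+s}\big]\,\d\lambda(z)\,\d\lambda(z').
\]
Since $\langle z'-Z_0\rangle^{-N}\le C\langle z-z'\rangle^{-N}\langle z-Z_0\rangle^N$, the bound \eqref{cohloc} shows that the right side is bounded uniformly in $\psi$. \qed

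\section{Linear dynamics}\label{s:lin}

For $U=U_S$, the relations $V_{q+[z]}T_z=T_zV_q$ and $U_ST_z=T_{Sz}U_S$ give
\begin{equation}\label{cov}
W_n\big(\uq+O_n(z)\big)\,T_z=T_{S^nz}\,W_n(\uq).
\end{equation}
Thus, translating the initial state by $z$ adds the sequence $([S^kz])_{k\ge0}$ to the record.

\begin{proof}[Proof of Theorem~\ref{t:lin}]
(a) Suppose that $S$ is observable and that there is no two-dimensional dark subspace. Assumption \textbf{AV} was used only in Step 1 of the proof of Theorem~\ref{t:pur}. By Lemma~\ref{l:gain}(b), the increasing open sets $\{\Delta_k>1/k\}$ cover the compact set $\mathcal K$ of that step. So $\Delta_k>1/k$ on $\mathcal K$ for a single $k$. By \eqref{cov}, $\Delta_k$ is translation-invariant. Step 1 now goes through with $u_n-u_{n+k}$ in place of $u_n-u_{n+1}$.

Conversely, suppose that \eqref{master} holds. If $[S^kz]=0$ for all $k\geq 0$, with $z\ne0$, then $\PP_{T_{jz}\psi}=\PP_\psi$ for all $j\in\mathbb N$. Hence $|\langle\phi,T_{jz}\psi\rangle|=|\langle\phi,\psi\rangle|$ almost everywhere. Since $T_{jz}\to0$ weakly, we get $\PP_\psi=0$, which is absurd. If a two-dimensional subspace is dark, then the compression of $\proj\phi$ to it is almost everywhere a multiple of the identity. Having rank at most one, it vanishes. Again $\PP_\psi=0$ for $\psi$ in the subspace.

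(b) Here $G$ is linear and $G\circ O_m=\mathrm{id}$. So the errors do not change when a sequence $([S^kz])_{k\ge0}$ is added to the record. The probability of an event defined by the errors has the form $\tr(\rho B)$, with $0\le B\le\mathbf1$. By \eqref{cov}, $B$ commutes with all $T_z$, so it is a scalar. Hence the law of the errors does not depend on $\rho$. By the restart property, the errors with index $\ge k$ have this same law and are independent of $Q_0,\dots,Q_{k-1}$. Finally, the $n$-th error is a function of $Q_n,\dots,Q_{n+m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gauss}]
\emph{Step 1: the matrix $\hW$.} We use the invariant-subspace method for Riccati equations \cite{Va}. Let the complex symplectic matrix
\[
\T=S\begin{pmatrix}\mathbf1&0\\-\frac i2\Sigma^{-1}&\mathbf1\end{pmatrix}
\]
act on row vectors $\ell=(\ell_x,\ell_p)\in\mathbb C^{2d}$. Equation \eqref{ricc} says that $(-W,\mathbf1)\T=A(-W,\mathbf1)$, where $A=S_{pp}-WS_{xp}$. In other words, the row space of $(-W,\mathbf1)$ is invariant under $\T$. The Hermitian form $\mathfrak s(\ell)=-\Im(\ell_x\ell_p^*)$ is preserved by $S$. Consequently,
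\begin{equation}\label{mono}
\mathfrak s(\ell\T)-\mathfrak s(\ell)=\tfrac12(\ell\T)_p\,\Sigma^{-1}(\ell\T)_p^*\ge0,\qquad\text{and}\quad\ell\T=\ell S\ \text{ if }(\ell\T)_p=0 .
\end{equation}
With $J=\left(\begin{smallmatrix}0&\mathbf1\\-\mathbf1&0\end{smallmatrix}\right)$ we have $(\ell S^{-k})_p=[S^kJ\ell^t]^t$. Observability therefore says that
\begin{equation}\label{obs}
(\ell S^{-k})_p=0\ \text{ for all }k\ge0\quad\Longrightarrow\quad\ell=0 .
\end{equation}

Suppose that $\ell\T=c\ell$ with $|c|=1$. Then \eqref{mono} gives $\ell_p=0$ and $\ell S=c\ell$, so $\ell=0$ by \eqref{obs}. The spectrum of $\T$ is symmetric under $c\mapsto1/c$. Hence the spectral subspace $\mathcal E$ of the eigenvalues with $|c|>1$ has dimension $d$. On $\mathcal E$ we have $\ell\T^{-k}\to0$. It follows that $\ell J\ell'^{\,t}=0$ for all $\ell,\ell'\in\mathcal E$, and that
\[
\mathfrak s(\ell)=\tfrac12\sum_{k\ge0}(\ell\T^{-k})_p\,\Sigma^{-1}(\ell\T^{-k})_p^*\qquad(\ell\in\mathcal E).
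\]
If this sum vanishes, then $\ell\T^{-k}=\ell S^{-k}$ for all $k\geq 0$, by \eqref{mono}, and $\ell=0$, by \eqref{obs}. Thus $\mathfrak s$ is positive-definite on $\mathcal E$. In particular, $\ell\mapsto\ell_p$ is injective on $\mathcal E$. So $\mathcal E$ is the row space of $(-\hW,\mathbf1)$ for a matrix $\hW$, which is symmetric, has $\Im\hW>0$, and solves \eqref{ricc}. The corresponding matrix $A$ represents $\T$ on $\mathcal E$, so its spectrum lies in $\{|c|>1\}$.

The row space of any other solution with $\Im W>0$ is invariant and $\mathfrak s$-positive. By \eqref{mono}, the eigenvalues of $\T$ on it have modulus at least one. So this space is $\mathcal E$, which proves uniqueness.

\emph{Step 2: the matrix $M$.} The map $\alpha(\zeta):=(-\hW,\mathbf1)\zeta$ is a real-linear isomorphism from $\Gamma$ onto $\mathbb C^d$. We have $\alpha(Rq)=-\frac i2\Sigma^{-1}q$ and $(-\hW,\mathbf1)S=A(-\hW+\frac i2\Sigma^{-1},\mathbf1)$. Therefore
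\[
A^{-1}\alpha(S\zeta)=\alpha(\zeta-R[\zeta])=\alpha(MS\zeta).
\]
So $M=\alpha^{-1}A^{-1}\alpha$ is invertible and has spectral radius less than one.

\emph{Step 3: the law of the record.} This step follows \cite[Sect.~3]{BBFF}. Up to a factor, $\ket{\hW,\zeta}$ is the only solution of $(P-\hW X)\psi=\alpha(\zeta)\psi$. Using $U_S^*Y=SYU_S^*$ and $PV_q=V_q(P+\frac i2\Sigma^{-1}(X-q))$, we see that $V_q^*U_S^*\ket{\hW,\zeta'}$ solves this equation with the eigenvalue $A^{-1}\alpha(\zeta')-\frac i2\Sigma^{-1}q$. Hence, up to a phase,
\begin{equation}\label{step}
V_q^*U_S^*\ket{\hW,\zeta'}=\mathsf n(q-[S^{-1}\zeta'])^{1/2}\,\ket{\hW,\zeta},\qquad\zeta=M\zeta'+Rq .
\end{equation}
Here $\mathsf n$ is a centered Gaussian density, namely the convolution of $|v|^2$ with the position density of $U_S^*\ket{\hW,0}$.

With $\eta=q-[\zeta]$, the relation between $\zeta$ and $\zeta'$ reads $\zeta'=S(\zeta-K\eta)$. The linear change of variables $(q,\zeta')\mapsto(\eta,\zeta)$ is bijective. It satisfies $q-[S^{-1}\zeta']=B\eta$, where $B\eta:=\eta+[K\eta]$, and the Jacobian of its inverse is $|\det B|$. So it transforms $\mathsf n(q-[S^{-1}\zeta'])\,\d q\,\d\lambda(\zeta')$ into $\d\mathcal N(\eta)\,\d\lambda(\zeta)$, where $\mathcal N$ is a non-degenerate centered Gaussian probability measure.

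Insert $\mathbf1=\int\proj{\hW,\zeta_n}\,\d\lambda(\zeta_n)$ into $\tr(W_n\rho W_n^*)$. Applying \eqref{step} and this change of variables $n$ times, we find that the record has the law of the process \eqref{AR}, with $\eta_k\sim\mathcal N$. For a Gaussian state $\rho$, the covariances of $Q_0$ and $[\zeta_0]$ exceed that of $X$ by $\Sigma$ and $(2\Im\hW)^{-1}$, respectively. This identifies the covariance of $\mathcal N$.

\emph{Step 4: the packets.} In the process \eqref{AR} we have $\zeta_0=M^n\zeta_n+\sum_{j<n}M^jRQ_j$. The difference $Z_n-\zeta_n$ is a fixed linear function of $\eta_n,\dots,\eta_{n+m-1}$. So $M^n(Z_n-\zeta_n)\to0$ almost surely, which gives \eqref{est}.

Let $\widehat\zeta(\uq)$ be the limit in \eqref{est}. Let $\mu'$ be the image, under the map to records, of $\d\lambda(\zeta_0)\otimes\mathcal N^{\otimes\mathbb N_0}$. We have shown that $\d\PP_\rho=\langle\hW,\widehat\zeta|\rho\ket{\hW,\widehat\zeta}\,\d\mu'$ for all $\rho$. Summing over an orthonormal basis gives $\mu'=\mu$. Comparison with \eqref{master} gives $\phi=\ket{\hW,\widehat\zeta}$. The argument for \eqref{est} also gives $\widehat\zeta(\theta^n\uQ)=\zeta_n$, so $\phi_n=\ket{\hW,\zeta_n}$.
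\end{proof}

\section{Dark subspaces, and proof of Theorem \ref{t:dark}}\label{s:dark}

Part (a) follows from a theorem of Levinson and Beurling \cite[Chapter VII.A]{Ko}. Let $\vartheta$ be non-decreasing, with $\int_1^\infty\vartheta(t)t^{-2}\d t=\infty$, and let $f\ne0$ satisfy $\int e^{\vartheta(|x|)}|f|<\infty$. The theorem says that $\hat f$ cannot vanish on an interval. So \textbf{AV} holds. We turn to (b). Set
\[
\beta=\sqrt{2\pi/N},\qquad\alpha=N\beta=2\pi/\beta,\qquad\epsilon=\beta/6,
\]
and write $I_s=[-s\epsilon,s\epsilon]$.

\medskip\noindent\emph{The profile.}
We first choose an envelope, as in \cite{In}. Let $\vartheta_1(t)=\vartheta(t+1)+\sqrt t$. For large integers $k$, define $t_k$ by $\vartheta_1(t_k)=k$. The convergence of the integral gives $\sum1/t_k<\infty$. For $k_0$ large enough, the function
\[
c(x)=\prod_{k\ge k_0}\Big(\frac{\sin(ex/t_k)}{ex/t_k}\Big)^2
\]
has its Fourier transform supported in $I_{1/2}$. Each factor with $t_k\le|x|$ is at most $e^{-2}$, so $0\le c(x)\le Ce^{-2\vartheta_1(|x|)}$. In particular, $c$ is an even Schwartz function, and $c(0)=1$. Let $\varphi\ne0$ be smooth, even, non-negative and supported in $I_{1/2}$. Define
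\[
\psi_j(x)=\sum_{r\in j\beta+\alpha\Z}c(r)\,\varphi(x-r)\quad(0\le j<N),\qquad v=\sum_j\psi_j ,
\]
where $\varphi$ is scaled so that $v$ has norm one. Then $v$ is an even, non-negative Schwartz function with the required decay. It is supported in $\beta\Z+I_{1/2}$. By Poisson summation, $\hat v$ is supported in $\alpha\Z+I_{1/2}$. Consequently,
\[
\chi(t,b):=\int e^{-itu}\,v(u-b/2)\,v(u+b/2)\,\d u
\]
vanishes unless $t\in\alpha\Z+I_1$ and $b\in\beta\Z+I_1$.

\medskip\noindent\emph{The observables seen by the record.}
Let $\mathsf E(a,b)=e^{i(aX+bP)}$, so that $(\mathsf E(a,b)\psi)(x)=e^{ia(x+b/2)}\psi(x+b)$. We have $U^*\mathsf E(a,b)U=\mathsf E(a,a+b)$, and a change of variables gives
\begin{equation}\label{char}
\int e^{itq}\,V_q^*U^*\mathsf E(a,b)\,UV_q\,\d q=\chi(t,a+b)\,\mathsf E(a+t,a+b).
\end{equation}
Let $\mathcal L=(\alpha\Z+I_3)\times(\alpha\Z+I_1)$. We claim that if $(a,b)\in\mathcal L$ and $\chi(t,a+b)\ne0$, then $(a+t,a+b)\in\mathcal L$.

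Indeed, $a+b$ is within $4\epsilon$ of a point of $\alpha\Z\subset\beta\Z$, and within $\epsilon$ of a point of $\beta\Z$. Since $5\epsilon<\beta$, the two points coincide. So $a+b\in\alpha\Z+I_1$. Subtracting $b$, we get $a\in\alpha\Z+I_2$, and then $a+t\in\alpha\Z+I_3$.

Iterating \eqref{char}, starting from $(a,b)=(0,0)$, we conclude that every operator
\begin{equation}\label{charn}
\int e^{i\sum_kt_kq_k}\,W_n^*W_n\,\d\uq,\qquad t_0,\dots,t_{n-1}\in\R,
\end{equation}
is a scalar multiple of some $\mathsf E(a,b)$ with $(a,b)\in\mathcal L$.

\medskip\noindent\emph{The dark subspace.}
Let $a=\alpha k+\delta$ and $b=\alpha l+\delta'$, with $k,l\in\Z$, $\delta\in I_3$ and $\delta'\in I_1$. For $r,r'\in\beta\Z$, the functions $\varphi(\cdot-r)$ and $\varphi(\cdot+b-r')$ have disjoint supports unless $r'=r+\alpha l$. Also, $e^{iar}=e^{i\delta r}$. Hence
\[
\langle\psi_i,\mathsf E(a,b)\psi_j\rangle=\delta_{ij}\,e^{iab/2}\int e^{iau}\varphi(u)\varphi(u+\delta')\,\d u\sum_{r\in j\beta+\alpha\Z}F(r),
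\]
where $F(x)=c(x)c(x+\alpha l)e^{i\delta x}$. The Fourier transform of $F$ is supported in $I_4\subset(-\beta,\beta)$. By Poisson summation, the last sum equals $\alpha^{-1}\int F$, which does not depend on $j$.

Taking $a=b=0$, we see that the $\psi_j$ are orthogonal and have equal norms. The operators \eqref{charn} compress to scalars on their span. By uniqueness of the Fourier transform, so does $W_n^*W_n$, for almost every $\uq$. The span is therefore dark, and $W_n$ acts on it as a multiple of an isometry. \qed

\section{Examples of particle dynamics}\label{s:ex}

The following known result supplies \textbf{AU}; see \cite{Ta} and \cite[Theorem 1.1]{CNR}. We recall its proof in the appendix, because we need the dependence of the constants.

\begin{proposition}\label{p:tataru}
Let $h$ be a smooth real function on $\Gamma$ whose derivatives of order $\ge2$ are bounded, and let $H$ be its Weyl quantization. Then $U=e^{-i\tau H}$ satisfies \textbf{AU}, with $\Phi$ the time-$\tau$ map of the Hamiltonian flow. The constants depend only on $d$, $\tau$ and the bounds on these derivatives.
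\end{proposition}

\begin{enumerate}
\item \textbf{Linear dynamics.} Theorem~\ref{t:gauss} covers the inverted oscillator, for which \textbf{AS} fails. It also covers the symplectic map $(x_1,x_2,p_1,p_2)\mapsto(x_2,p_1,p_2,-x_1)$, which is observable although $S_{xp}$ is singular.

\item \textbf{Bounded forces.} Let $h=h_0+\V(x)$, where $h_0$ is quadratic with an observable time-$\tau$ map $S$, and all derivatives of $\V$ of order $\ge1$ are bounded. By variation of constants, $\Phi-S$ is bounded. So \textbf{AO} for $S$ implies \textbf{AO} for $\Phi$. For $h_0=p^2/2$, every $\tau>0$ is allowed.

\item \textbf{Anharmonic potentials.} Let $h=p^2/2+\V(x)$ be as in Proposition~\ref{p:tataru}, with $\nabla^2\V\le\varpi^2$ for some $\varpi\geq 0$ with $\varpi\tau<\pi$. The difference $u(t)$ of the positions along two orbits solves $\ddot u=-B(t)u$, where $B$ is symmetric and bounded, with $B\le\varpi^2$. Write $u=u_0+u_1$, with $u_0$ affine and $u_1(0)=u_1(\tau)=0$. Wirtinger's inequality in $L^2(0,\tau)$ gives
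\[
\|\dot u_1\|^2=\langle u_1,B(u_1+u_0)\rangle\le(\varpi\tau/\pi)^2\|\dot u_1\|^2+C\|\dot u_1\|\,\|u_0\| .
\]
Hence $\sup|u|\le C(|u(0)|+|u(\tau)|)$. By the equation, the same bound holds for $|\dot u(0)|$. A common initial kick does not change $\dot u(0)$. So \textbf{AO} holds with $m=2$, even without the term $1$ in \eqref{AO}. The threshold $\pi$ is sharp: a harmonic oscillator with $\varpi\tau=\pi$ has $S=-\mathbf1$, and \eqref{master} fails by Theorem~\ref{t:lin}.
\end{enumerate}

\begin{corollary}\label{c:semi}
In Example 3, restore $\hbar\in(0,1]$, and use the profile $\varepsilon^{-d/2}v(x/\varepsilon)$, where $xv,\nabla v\in L^2$. There is a constant $C$, independent of $\hbar$, $\varepsilon$, $\rho$ and $n$, such that
\[
\E_\rho\Big[|Q_n-[Z_n]|^2+|Z_{n+1}-\Phi(Z_n)|^2+\tr\big(\rho_{n+2}\,|Y-\Phi^2(Z_n)|^2\big)\Big]\le C\Big(\varepsilon^2+\frac{\hbar^2}{\varepsilon^2}\Big).
\]
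\end{corollary}
\begin{proof}
Rescaling phase space by $\sqrt\hbar$ leads to a model with $\hbar=1$, Hamilton function $\hbar^{-1}h(\sqrt\hbar\,\cdot)$, and a profile of width $\varepsilon/\sqrt\hbar$. The bounds on the derivatives of order $\ge2$ and the constant $\kappa$ are uniform in $\hbar$. Apply Theorem~\ref{t:track} with $a(r)=1+r^2$, scale back, and use that $2\hbar\le\varepsilon^2+\hbar^2/\varepsilon^2$.
\end{proof}

For $\varepsilon=\sqrt\hbar$ the bound is of order $\hbar$, which is optimal by the uncertainty relation. It holds at all times, with no Ehrenfest-time restriction.

Our last example is the particle in the field of a nucleus. Here we bypass \textbf{AU} and compare with the free motion.

\begin{proposition}\label{p:coulomb}
Let $d=3$ and $U=e^{-i\tau H}$, where $H=P^2/2+c/|X|$, $c\in\R$ and $\tau>0$. Define the track using the free map $\Phi(x,p)=(x+\tau p,p)$ and $m=2$. For every profile there is an unbounded gauge for which the left side of \eqref{track} is bounded uniformly in $\rho$ and $n$. Under \textbf{AV}, the conclusions of Theorem~\ref{t:pur} and of Theorem~\ref{t:main}(i)--(iii) hold.
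\end{proposition}
\begin{proof}
Let $\V=c/|x|$, $H_0=P^2/2$ and $U_0=e^{-i\tau H_0}$. We denote the Schatten classes by $\mathfrak S^p$. Duhamel's formula reads $U-U_0=-iB_1^*B_0$, where $B_0,B_1:\HH\to L^2((0,\tau);\HH)$ are given by
\[
(B_0\psi)(s)=|\V|^{1/2}e^{-isH_0}\psi,\qquad(B_1\psi)(s)=\operatorname{sgn}(c)\,|\V|^{1/2}e^{i(\tau-s)H}\psi .
\]
For potentials in $L^2+L^\infty$, Yajima's Strichartz estimate \cite{Ya} says that $\psi\mapsto e^{-isH}\psi$ is bounded from $L^2$ to $L^{8/3}_{s,\rm loc}L^4_x$. Since $|\V|^{1/2}\in L^4+L^\infty$, the operator $B_1$ is bounded. By \cite[Theorem 2]{FLLS}, if $f\in L^r(\R^3)$ with $5/2\le r<\infty$, then $\int_0^\tau e^{isH_0}fe^{-isH_0}\,\d s\in\mathfrak S^{2r}$. Since $|\V|\in L^{5/2}+L^4$, we get $B_0^*B_0\in\mathfrak S^8$. Hence $U-U_0\in\mathfrak S^{16}$.

The kernel of $U_0$ is bounded, so $V_{q_1}U_0V_{q_0}$ is Hilbert--Schmidt. Thus $W_2\in\mathfrak S^{16}$. By H\"older's inequality, $W_{16}$ is Hilbert--Schmidt. This replaces Lemma~\ref{l:HS}.

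Since $U-U_0$ is compact, $U=U_0e^{iA}$ for a compact self-adjoint operator $A$. Let $A_j$ be the compression of $A$ to the span of the first $j$ Hermite functions, and let $U_j=U_0e^{iA_j}$. Then $\|U-U_j\|\to0$. The integral kernel of $U_j-U_0$ is a Schwartz function, so $U_j$ satisfies \textbf{AU} with the free map $\Phi$. Replacing $U$ by $U_j$ changes the probability density $\omega_{W_l\rho W_l^*}(z')$ on $\Gamma\times(\R^3)^l$ by at most $2l\|U-U_j\|$ in $L^1$. Hence \eqref{dist} for the operators $U_j$ implies that, for $U$, the laws of $\delta_2$ and $\delta_3$ are tight, uniformly in $\rho$. So the left side of \eqref{dist} is uniformly bounded, for $l=2,3$ and some unbounded gauge. The bound on the left side of \eqref{track} follows as in Sect.~\ref{s:loc}. Apart from \textbf{AV}, this bound and the Hilbert--Schmidt property are all that was used in the proofs of Theorem~\ref{t:pur} and Theorem~\ref{t:main}(i)--(iii).
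\end{proof}

\appendix
\section{Proof of Proposition \ref{p:tataru}}
The map $\Phi$ is bi-Lipschitz because $\nabla h$ is Lipschitz. We use the standard fact that $e^{-itH}$ preserves Schwartz space. Let $z_t$ be the classical orbit starting at $z$. Up to a phase, $\psi_t=T_{z_t}^*e^{-itH}g_z$ solves $i\partial_t\psi_t=r_t^w\psi_t$, with $\psi_0=g$. Here $r_t^w$ is the Weyl quantization of
\[
r_t(u)=h(z_t+u)-h(z_t)-\nabla h(z_t)\cdot u .
\]
We have $\partial_jr_t(u)=\sum_ku_kc_{jk}(u)$, where $c_{jk}(u)=\int_0^1\partial_j\partial_kh(z_t+su)\,\d s$ is bounded with all its derivatives, uniformly in $z$ and $t$. The commutator of a component of $Y$ with a Weyl operator is $\pm i$ times the quantization of a first derivative of its symbol. So the commutator of $r_t^w$ with a monomial of degree $k$ in $Y$ is a finite sum of monomials of degree at most $k$, each multiplied from the left by an operator that is uniformly bounded by the Calder\'on--Vaillancourt theorem. By Gr\"onwall's inequality, all Schwartz seminorms of $\psi_\tau$ are bounded uniformly in $z$. Since $|\langle g_{z'},Ug_z\rangle|=|\langle g_{z'-\Phi(z)},\psi_\tau\rangle|$, the bound \eqref{AU} follows. \qed

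\end{document}
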